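# A direct proof of the Adámek–Rosický characterization of varieties of ordered algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adámek and Rosický characterized varieties of ordered algebras as the poset-enriched categories with reflexive coinserters and an abstractly finite, subeffectively projective, subregular generator. We give an elementary, self-contained proof. The difficult implication takes four short steps, one for each hypothesis. It uses no density theorem, completeness theorem, factorization system, monad or Birkhoff variety theorem. It also uses no limits in the given category, and it needs only a strong generator. The same construction gives a short proof of Adámek's later characterization by effective subcongruences.

## 1. Introduction

All categories and functors are enriched over the category $\mathbf{Pos}$ of posets. The terms in the following theorem are defined in Section 2.

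**Theorem 1.** *Every variety of ordered algebras has reflexive coinserters. For a category $\mathcal K$ with reflexive coinserters, the following are equivalent.*

- (a) *$\mathcal K$ is equivalent to a variety of ordered algebras.*
- (b) *$\mathcal K$ has a subregular generator which is an abstractly finite subeffective projective.*
- (c) *$\mathcal K$ has a strong generator which is an abstractly finite subeffective projective.*

### Previous results

Lawvere [10] characterized the categories equivalent to classical varieties. Pedicchio and Wood [11] showed that his exactness condition can be replaced by requiring the hom-functor of the generator to preserve reflexive coequalizers; see also [3]. Varieties of ordered algebras were studied by Bloom [6]. They were characterized as concrete categories by Bloom and Wright [7], and among exact enriched categories by Kurz and Velebil [9].

The equivalence (a)⇔(b) is the main theorem of Adámek and Rosický [4, Theorem 4.8]. Their proof of sufficiency, which also works with strong generators, has five stages:

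1. The finite copowers of the generator are dense in $\mathcal K$.
2. $\mathcal K$ is reflective in an enriched presheaf category, so it has all weighted limits and colimits.
3. $\mathcal K$ has a factorization system of subregular epimorphisms and embeddings.
4. $\mathcal K$ embeds fully in a category of ordered algebras, with image closed under products, subalgebras and quotients.
5. The ordered Birkhoff theorem of [6] shows that this image is a variety.

That proof assumes that $\mathcal K$ has subkernel pairs, although the statement does not. (We refer throughout to the arXiv versions of [1] and [4].)

Adámek [1] later noted small gaps in [4] and gave a corrected and sharpened characterization, which is Theorem 2 below. It assumes subkernel pairs explicitly. It follows the ideas of [4], and again obtains limits and colimits from density and a reflective embedding into presheaves [1, Section 3].

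One could also approach Theorem 1 through the correspondence between varieties and strongly finitary monads on $\mathbf{Pos}$ [9, 2]. Besides that correspondence, this requires an enriched monadicity theorem and a proof that the monad is strongly finitary.

### What is new

Our contribution is the proof of (c)⇒(a) in Section 3. We specify the target variety at the outset. We then present each of its algebras by free algebras on *sets*, with the order recorded in the relations, and lift this presentation to $\mathcal K$. This one construction yields both essential surjectivity and full faithfulness. Stages 1, 2, 3 and 5 above, and the closure arguments of stage 4, are not needed.

Since no subkernel pairs are used, we obtain [4, Theorem 4.8] exactly as stated, and also the version with a strong generator. Section 4 proves the two easier implications, and Section 5 proves the theorem of [1]. No proof below depends on a cited result.

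The ingredients are classical. The signature and the functor $E$ are those of [4] and go back to Lawvere. Step 1 is Birkhoff's observation that an algebra free for a class is free for the variety which the class generates. Steps 2–4 follow the pattern of the proof of Beck's monadicity theorem in its "crude" form (see [5]).

## 2. Definitions

Hom-sets are posets, composition is monotone, and functors are monotone on hom-sets. An *equivalence* is an essentially surjective functor which is *fully faithful*, meaning an order-isomorphism on each hom-set.

**Algebras.** Let $\Sigma$ be a finitary signature. An *ordered $\Sigma$-algebra* is a poset, possibly empty, with monotone $\Sigma$-operations. Homomorphisms are monotone by definition and are ordered pointwise.

Let $TX$ be the discretely ordered algebra of terms over a set $X$. Write $t(a)$ for the value of a term $t$ under an assignment $a\colon X\to A$. An inequation $s\le t$ *holds* in $A$ if $s(a)\le t(a)$ for all $a$. Unused variables do not affect this, so up to renaming of variables the inequations form a set. A *variety* is the full subcategory of all ordered $\Sigma$-algebras satisfying some set of inequations.

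We use the following elementary fact, which includes posets as the case $\Sigma=\emptyset$.

> **(Q)** Let $p\colon B\to A$ and $g\colon B\to D$ be homomorphisms, with $p$ surjective. If $p(s)\le p(t)$ always implies $g(s)\le g(t)$, then $g=hp$ for a unique homomorphism $h$.

Indeed, $h(p(s))=g(s)$ is well defined and monotone by the hypothesis. It preserves the operations because $p$ and $g$ do.

**Coinserters.** A *coinserter* of $u_0,u_1\colon W\to K$ is a morphism $q\colon K\to C$ with $qu_0\le qu_1$ such that

- every $g$ with $gu_0\le gu_1$ factors through $q$, and
- $fq\le f'q$ implies $f\le f'$.

The pair and its coinserter are called *reflexive* if $u_0$ and $u_1$ have a common section. In $\mathbf{Pos}$, the coinserter is the quotient of $K$ by the least preorder containing $\le$ and all pairs $(u_0w,u_1w)$. In particular, it is surjective.

**Generators.** Fix an object $G$ and put $U=\mathcal K(G,-)\colon\mathcal K\to\mathbf{Pos}$. Thus $Uf(s)=fs$.

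For a poset $P$, a *tensor* $P\otimes G$ is an object with a monotone map $\eta\colon P\to U(P\otimes G)$ such that, for all $K$,
$$\mathcal K(P\otimes G,K)\to\mathbf{Pos}(P,UK),\qquad f\mapsto Uf\circ\eta,$$
is an order-isomorphism. A *copower* of $G$ is its tensor with a discretely ordered set. As in [1, 4], copowers are therefore meant in the enriched sense.

The object $G$ is

- *abstractly finite* if it has all copowers and every morphism from $G$ to a copower factors through a finite subcopower;
- a *subeffective projective* if $U$ preserves reflexive coinserters;
- a *strong generator* if $U$ reflects isomorphisms;
- a *subregular generator* if it has all tensors and, for every $K$, the morphism $c_K\colon UK\otimes G\to K$ with $Uc_K\circ\eta=\mathrm{id}$ is a coinserter.

In [4], following Kelly [8], strong generators are defined by regarding $UK$ as a poset with an action of $\mathcal K(G,G)$. This gives the same notion, since the inverse of an equivariant map is equivariant. Our proof of Theorem 1 works whether or not the coinserters $c_K$ are required to be reflexive.

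## 3. The main implication: (c)⇒(a)

Let $G$ be as in (c). Write $FX$ for the copower of $G$ by a set $X$, with injections $\eta_x\colon G\to FX$. For a map $a\colon X\to UK$, let $[a]\colon FX\to K$ be the morphism with $[a]\eta_x=a(x)$. By the definition of a copower, morphisms $f,g\colon FX\to K$ satisfy
$$f\le g\iff f\eta_x\le g\eta_x\ \text{ for all }x\in X. \tag{1}$$

Let the $n$-ary symbols of $\Sigma$ be the morphisms $\sigma\colon G\to F\{1,\dots,n\}$. Make the poset $UK$ into a $\Sigma$-algebra $EK$ by
$$\sigma(a_1,\dots,a_n)=[a_1,\dots,a_n]\,\sigma .$$
These operations are monotone by (1). For $f\colon K\to L$, the map $Ef=Uf$ is a homomorphism, because $f[a_1,\dots,a_n]=[fa_1,\dots,fa_n]$.

Let $\mathcal V$ be the variety presented by **all inequations that hold in every algebra $EK$**. We show that $E\colon\mathcal K\to\mathcal V$ is an equivalence.

### Step 1. $EFX$ is the free $\mathcal V$-algebra on the set $X$

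By *abstract finiteness*, every element of $EFX$ has the form
$$[\eta_{x_1},\dots,\eta_{x_n}]\,\sigma=\sigma(\eta_{x_1},\dots,\eta_{x_n}).$$
So the evaluation homomorphism $TX\to EFX$, $t\mapsto t(\eta)$, is surjective. Since operations are monotone, homomorphisms $h,h'\colon EFX\to A$ therefore satisfy
$$h\le h'\iff h(\eta_x)\le h'(\eta_x)\ \text{ for all }x\in X. \tag{2}$$
In particular, they are equal if they agree on all $\eta_x$.

Suppose that $s(\eta)\le t(\eta)$. For any $K$ and any $b\colon X\to UK$, applying the homomorphism $E[b]$ gives $s(b)\le t(b)$. So $s\le t$ holds in every $EK$, and hence throughout $\mathcal V$. By (Q), every map $a\colon X\to A$ with $A\in\mathcal V$ extends to a homomorphism $EFX\to A$, namely $t(\eta)\mapsto t(a)$.

### Step 2. Lifting a presentation

Let $A\in\mathcal V$, and write $FA$ for the copower by its underlying set. Step 1 gives a surjective homomorphism $p\colon EFA\to A$ with $p(\eta_a)=a$. Consider the set
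$$R=\{(s,t)\in UFA\times UFA : p(s)\le p(t)\},$$
and define $u_0,u_1\colon FR\to FA$ by
$$u_0\eta_{(s,t)}=s,\qquad u_1\eta_{(s,t)}=t.$$
By (1), a morphism $g\colon FA\to L$ satisfies
$$gu_0\le gu_1\iff gs\le gt\ \text{ for all }(s,t)\in R. \tag{3}$$

The morphism $d\colon FA\to FR$ with $d\eta_a=\eta_{(\eta_a,\eta_a)}$ is a common section of $u_0$ and $u_1$. Since *reflexive coinserters exist*, the pair has a coinserter $q\colon FA\to C$. By (3) and (Q), there is a homomorphism
$$i\colon A\to EC\qquad\text{with}\qquad ip=Eq .$$
It has the following property:
$$\text{every homomorphism } h\colon A\to EL \text{ equals } E\bar h\circ i \text{ for some } \bar h\colon C\to L. \tag{4}$$
Indeed, $E[h]=hp$ by (2). So $[h]$ satisfies the right side of (3), and $[h]=\bar hq$ for some $\bar h$. Then $E\bar h\circ i\circ p=E[h]=hp$, and we cancel the surjection $p$.

### Step 3. $E$ is essentially surjective

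Since $G$ is a *subeffective projective*, $Uq$ is the coinserter of $Uu_0,Uu_1$ in $\mathbf{Pos}$. By (2) and the definition of $R$, we have $p\circ Eu_0\le p\circ Eu_1$. Hence $p=j\circ Uq$ for a monotone map $j\colon UC\to A$.

Now $jip=p$ and $ij\circ Uq=Uq$. Both $p$ and $Uq$ are surjective, so $j$ is inverse to $i$. Thus $i\colon A\to EC$ is an isomorphism of ordered algebras.

### Step 4. $E$ is fully faithful

Apply Steps 2 and 3 to $A=EK$. Taking $h=\mathrm{id}$ in (4) gives $e\colon C\to K$ with $Ee=i^{-1}$. Since $G$ is a *strong generator*, $e$ is invertible. By (4), every homomorphism $h\colon EK\to EL$ has the form
$$h=E\bar h\circ i=E(\bar h e^{-1}).$$

Finally, let $f,g\colon K\to L$ satisfy $Ef\le Eg$. Then $feq\le geq$ by (1). Since $q$ is a coinserter and $e$ is invertible, $f\le g$. ∎

## 4. The remaining implications

These are standard verifications, included to make the proof complete.

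### (b)⇒(c)

We show that a subregular generator is strong. If $f,g\colon K\to L$ satisfy $Uf\le Ug$, then $fc_K\le gc_K$ by the tensor property, and so $f\le g$. Thus $U$ reflects the order of morphisms. In particular, it is faithful.

Now suppose that $Uf$ is invertible, where $f\colon K\to L$. Let $k\colon UL\otimes G\to K$ be given by $Uk\circ\eta=(Uf)^{-1}$. Then $fk=c_L$, which is the coinserter of some pair $v_0,v_1$.

Apply $U$ to $fkv_0\le fkv_1$ and cancel $Uf$. Since $U$ reflects the order, we get $kv_0\le kv_1$. Hence $k=gc_L$ for some $g$, and $Ug=Uk\circ\eta=(Uf)^{-1}$. By faithfulness, $g$ is inverse to $f$. ∎

### Reflexive coinserters in varieties, and (a)⇒(b)

The properties in question are invariant under equivalence, so consider a variety $\mathcal V$.

A *precongruence* on an ordered algebra $A$ is a preorder $\sqsubseteq$ which contains $\le$ and makes all operations monotone. The associated poset $A/{\sqsubseteq}$ is then an ordered algebra, and the quotient map is a surjective homomorphism. Since assignments lift along this map, $A/{\sqsubseteq}$ satisfies every inequation that $A$ satisfies.

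*Reflexive coinserters* (cf. [2]). Let $u_0,u_1\colon B\to A$ in $\mathcal V$ have a common section $d$. Let $\sqsubseteq$ be the least preorder on $A$ containing $\le$ and all pairs $(u_0b,u_1b)$. Fix all arguments but one of an operation $\sigma$, and put
$$\tau(x)=\sigma(a_1,\dots,x,\dots,a_n),\qquad \tau'(y)=\sigma(da_1,\dots,y,\dots,da_n).$$
Then $\tau$ preserves $\le$, and $\tau u_k=u_k\tau'$ for $k=0,1$. So $\tau$ preserves $\sqsubseteq$. Changing one argument at a time shows that $\sqsubseteq$ is a precongruence.

If a monotone map $g$ satisfies $gu_0\le gu_1$, then $a\sqsubseteq a'$ implies $g(a)\le g(a')$. By (Q), the surjection $A\to A/{\sqsubseteq}$ is therefore the coinserter of $u_0,u_1$ both in $\mathcal V$ and in $\mathbf{Pos}$. So $\mathcal V$ has reflexive coinserters, and the forgetful functor preserves them.

*Free algebras.* For a poset $P$, define a precongruence on the term algebra $TP$ by
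$$s\sqsubseteq t\iff s(a)\le t(a)\ \text{ for all }A\in\mathcal V\text{ and all monotone }a\colon P\to A.$$
It contains all substitution instances of the inequations defining $\mathcal V$, so $\Phi P=TP/{\sqsubseteq}$ lies in $\mathcal V$. The map $P\to\Phi P$ is monotone and its image generates $\Phi P$. By (Q), each monotone map $P\to A$ with $A\in\mathcal V$ extends to a homomorphism on $\Phi P$. Restriction to $P$ is thus an order-isomorphism $\mathcal V(\Phi P,A)\cong\mathbf{Pos}(P,A)$.

*The generator.* Put $G=\Phi 1$. Then $U$ is isomorphic to the forgetful functor. So $G$ is a subeffective projective, and it has the tensors $P\otimes G=\Phi P$. It is abstractly finite because a term contains only finitely many variables.

By (Q), every surjective homomorphism $p\colon B\to A$ in $\mathcal V$ is the coinserter of the two projections of the subalgebra
$$\{(s,t):p(s)\le p(t)\}\subseteq B\times B. \tag{5}$$
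This subalgebra lies in $\mathcal V$, and the diagonal is a common section of the projections. Each $c_A\colon\Phi UA\to A$ is surjective, so $G$ is a subregular generator. This completes the proof of Theorem 1. ∎

## 5. The characterization by effective subcongruences

This section is not needed for Theorem 1. It shows that Steps 1 and 2 also replace density and completeness in the theorem of [1].

Call $r_0,r_1\colon W\to K$ a *relation* if $r_0w\le r_0w'$ and $r_1w\le r_1w'$ together imply $w\le w'$. For each object $S$, a relation determines a set of pairs in $\mathcal K(S,K)$:
$$W(S)=\{(r_0w,r_1w): w\colon S\to W\}.$$
The relation is

- a *subcongruence* if each $W(S)$ is transitive and contains $\le$;
- a *subkernel pair* of $f\colon K\to L$ if $W(S)=\{(v_0,v_1):fv_0\le fv_1\}$ for each $S$.

Subkernel pairs are reflexive. The object $G$ is a *subregular projective* if $U$ sends reflexive coinserters to surjections.

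**Theorem 2** (Adámek [1, Theorem 1.6]). *A category is equivalent to a variety of ordered algebras if and only if it has subkernel pairs and reflexive coinserters, every subcongruence is a subkernel pair, and it has a strong generator which is an abstractly finite subregular projective.*

*Proof.* In a variety, (5) gives the subkernel pair of any homomorphism $p$. Let $r_0,r_1\colon W\to A$ be a subcongruence. Testing with morphisms from $\Phi1$ shows that $(r_0,r_1)$ maps $W$ isomorphically onto a subalgebra of $A\times A$ which is a precongruence. So $r_0,r_1$ is the subkernel pair of the quotient map. The other conditions follow from Theorem 1.

Conversely, assume the conditions, and define $E\colon\mathcal K\to\mathcal V$ as in Section 3. Steps 1 and 2 apply unchanged.

(i) *$E$ is fully faithful.* For an object $K$, let $\varepsilon=[\mathrm{id}]\colon FUK\to K$. Let $r_0,r_1$ be its subkernel pair, let $c$ be their coinserter, and write $\varepsilon=mc$. Both $U\varepsilon$ and $Uc$ are surjective. For $s,t\in UFUK$, the inequality $\varepsilon s\le\varepsilon t$ implies $cs\le ct$, because $(s,t)$ then factors through $(r_0,r_1)$. So $Um$ is an order-isomorphism, and $m$ is invertible. Thus $\varepsilon$ is a coinserter of $r_0,r_1$.

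If $f,g\colon K\to L$ satisfy $Ef\le Eg$, then $f\varepsilon\le g\varepsilon$ by (1), so $f\le g$. As $K$ was arbitrary, $E$ reflects the order of morphisms.

For a homomorphism $h\colon EK\to EL$, we have $E[h]=h\circ E\varepsilon$ by (2). Hence $E([h]r_0)\le E([h]r_1)$, and so $[h]r_0\le[h]r_1$. Therefore $[h]=f\varepsilon$ for some $f$. Composing with each $\eta_a$ gives $h=Ef$.

(ii) *If $A\in\mathcal V$ has a family of homomorphisms $h_k\colon A\to EL_k$ which jointly reflect the order, then $i\colon A\to EC$ is an isomorphism.* Indeed, $i$ is surjective because $ip=Eq$ is. It reflects the order because, by (4), every $h_k$ factors through it.

(iii) *$E$ is essentially surjective.* Let $A\in\mathcal V$, with $p$ and $R$ as in Step 2. The set $R$ is a subalgebra of $EFA\times EFA$, and its two projections jointly reflect its order. By (ii) and (i), we may identify $R$ with some $EW$, and the projections with $Er_0,Er_1$ for some $r_0,r_1\colon W\to FA$.

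By (i), this pair is a relation with
$$W(S)=\{(v_0,v_1):p\circ Ev_0\le p\circ Ev_1\}.$$
It is therefore a subcongruence, and so it is the subkernel pair of some $f\colon FA\to L$. Since $W(G)=R$, we have $fs\le ft$ if and only if $p(s)\le p(t)$. By (Q), $Ef=hp$ for a homomorphism $h\colon A\to EL$, and $h$ reflects the order. Now (ii) gives $A\cong EC$. ∎

**Remark.** If $\mathcal K$ has subkernel pairs, as in [1] and in the proof in [4], it suffices to assume that $G$ has copowers in the unenriched sense. Indeed, let $r_0\le r_1\colon W\to K$ be the subkernel pair of $\mathrm{id}_K$. If $a\le b\colon X\to UK$, then $a=Ur_0\circ w$ and $b=Ur_1\circ w$ for some $w\colon X\to UW$. Hence $[a]=r_0[w]\le r_1[w]=[b]$, which proves (1).
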